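\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bP{{\mathbb P}}
\def\grad{\mathop{\rm grad}}
\def\la{\langle}
\def\ra{\rangle}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}
\title[Non-planar equilibrium curves]{Finding non-planar equilibrium curves of point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit five point charges in $\bR^3$ whose electric field vanishes along a closed analytic curve contained in no plane, which disproves the planarity conjecture of Janu\v{s}auskas. We prove that five is the least possible number, we determine the form of all examples with five charges, and we show that equilibrium curves approximate any system of disjoint smooth Jordan curves on a sphere.
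\end{abstract}

\maketitle

\section{Introduction}

The \textit{equilibrium set} of non-zero real charges $q_1,\dots,q_n$ placed at distinct sites $a_1,\dots,a_n\in\bR^3$ is the critical set $Z(V)$ of the Coulomb potential
\[ V(x)=\sum_{i=1}^n \frac{q_i}{|x-a_i|}. \]
It may be infinite. For instance, if charges $+1$ and $-1$ alternate at the vertices of a square, then $Z(V)$ contains the axis of the square.

Most of the literature concerns the isolated points of $Z(V)$. Their number was bounded by Gabrielov, Novikov and Shapiro \cite{GNS} in the non-degenerate case and by Zolotov \cite{Zo} in general. The bound $(n-1)^2$ expected by Maxwell \cite{Ma} was recently disproved by Arathoon, Ball and Kvalheim \cite{ABK}.

Much less is known about the curves in $Z(V)$. Enciso and Peralta-Salas \cite{EP} proved that the function $\sum_i q_i|x-a_i|^{-3}$ vanishes on each of them. Hence there are no such curves if all the charges have the same sign, which answers a question of Morse and Cairns \cite{MC}. For charges of both signs, all the examples that we know of are lines and circles, see \cite{Ja}, \cite{AHKT}, \cite{EP}.

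We deal here with the conjecture, going back to Janu\v{s}auskas\footnote{We know the paper \cite{Ja} only through the account of it in \cite{AHKT}.} \cite{Ja}, that every curve of equilibria is planar. Theorem \ref{t:five} gives a counterexample with the charges $2,2,2,-1,-1$. Theorem \ref{t:dense} shows that, with more charges, equilibrium curves approximate any system of disjoint smooth Jordan curves on a sphere. Both constructions are elementary and rest on Thomson's method of images.

In the opposite direction, we study the complex branches of an arbitrary equilibrium curve. Theorem \ref{t:cusps} says that, for any $n$, the complexification of an equilibrium curve other than a line or a circle is singular. Our main result, Theorem \ref{t:main}, shows that the counterexample is optimal and that images are the only way to obtain it:
\[
\begin{array}{ll}
n\le 4: & \mbox{only lines and circles occur;}\\
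n=5: & \mbox{every other curve comes from images, and is not planar;}\\
n=6: & \mbox{every curve lies on a sphere or on a plane.}
\end{array}
\]

We expect the last statement to hold for all $n$ (Conjecture \ref{c:sph}), but we have not proved it for $n\ge7$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equilibrium curves on spheres}\label{s:spheres}

\subsection{Equilibrium arcs and image pairs}

The set $Z(V)$ is semi-algebraic and has dimension at most one. Indeed, otherwise it contains a connected piece of analytic surface. For some constant $c$, the harmonic function $V-c$ has zero Cauchy data on this surface, hence vanishes identically, which is absurd.

\begin{definition}
An \emph{equilibrium arc} is a non-constant real analytic mapping from an open interval to $Z(V)$. We call it \emph{circular} if its image lies on a line or on a circle.

Two charges form an \emph{image pair} with respect to a sphere $\Sigma$ if the sum of their potentials vanishes on $\Sigma$.
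\end{definition}

Let $S^2$ be the unit sphere. For $b\in\bR^3$ with $|b|>1$ we set:
\[ G_b(x):=\frac1{|x-b|}-\frac{1}{|b|}\cdot\frac1{\bigl|x-b/|b|^2\bigr|}. \]
The next lemma is classical. In the language of \cite{Ma}, it says that the line of no electrification on a conducting sphere is a line of equilibrium. We recall the computation.

\begin{lemma}\label{l:images}
Let $V(x)=Q/|x|+\sum_j c_jG_{b_j}(x)$, where the sum is finite and $|b_j|>1$. Then $V=Q$ on $S^2$, and $Z(V)\cap S^2$ is the zero set of the radial derivative
\begin{equation}\label{eq:radial}
\partial_rV(x)=-Q+\sum_j c_j\frac{|b_j|^2-1}{|x-b_j|^3},\qquad x\in S^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[ G_b(x)=(|x|^2-2x\cdot b+|b|^2)^{-1/2}-(|b|^2|x|^2-2x\cdot b+1)^{-1/2}. \]
On $S^2$ the two brackets are equal to $|x-b|^2$. Thus $G_b=0$ there, and
\[ \partial_rG_b=\frac{-(1-x\cdot b)+(|b|^2-x\cdot b)}{|x-b|^3}=\frac{|b|^2-1}{|x-b|^3}. \]
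Since $V$ is constant on $S^2$, its gradient is radial along $S^2$.
\end{proof}

\subsection{A non-planar curve}

\begin{theorem}\label{t:five}
Place the charge $2$ at each of the points $(0,0,0)$, $(2,0,0)$, $(0,2,0)$, and the charge $-1$ at each of the points $(\frac12,0,0)$, $(0,\frac12,0)$. Then
\[ Z(V)\cap S^2=\Bigl\{x\in S^2 \ \Big|\ (5-4x_1)^{-3/2}+(5-4x_2)^{-3/2}=\tfrac13\Bigr\}. \]
This set is a non-singular analytic Jordan curve, and none of its subarcs lies in a plane.
\end{theorem}

\begin{proof}
We have $V=2/|x|+2G_{(2,0,0)}+2G_{(0,2,0)}$. Let $g(u):=(5-4u)^{-3/2}$, which is increasing and strictly convex on $[-1,1]$, and let $h(x):=g(x_1)+g(x_2)$. Then \eqref{eq:radial} reads $\partial_rV=6h-2$. This proves the formula for $\Lambda:=Z(V)\cap S^2$.

At a critical point of $h_{|S^2}$, the vector $x$ is proportional to $(g'(x_1),g'(x_2),0)$. Hence $x$ lies on the equator $x_3=0$, the coordinates $x_1,x_2$ have the same sign, and
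\[ x_1(5-4x_1)^{5/2}=x_2(5-4x_2)^{5/2}. \]
The restriction of $h$ to the equator has the same critical points. The function $u(5-4u)^{5/2}$ is strictly increasing for $u<0$, so the only critical point with $x_1,x_2<0$ is $c:=-(1,1,0)/\sqrt2$. At this point:
\[ h(c)<2g(0)=2/\sqrt{125}<1/3. \]
On the quarter of the equator where $x_1,x_2\ge0$ we have $x_1+x_2\ge1$, and convexity gives:
\[ h\ge 2g(1/2)=2/\sqrt{27}>1/3. \]
Thus $1/3$ is a regular value, and $\Lambda$ is a finite union of disjoint analytic Jordan curves. Moreover, $h$ is strictly monotone on the two arcs of the equator which join $c$ to the ends of the above quarter. So $\Lambda$ meets the equator at exactly two points.

Away from the equator, $x_1$ is a local coordinate on $\Lambda$, because $g'(x_2)\ne0$. On each component of $\Lambda$, the function $x_1$ therefore attains its maximum and its minimum at two distinct points of the equator. It follows that $\Lambda$ is connected.

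If a subarc of $\Lambda$ lies in a plane, then so does $\Lambda$, by analyticity. This plane contains two points $(x_1,x_2,\pm x_3)$ with $x_3\neq0$, so it is vertical. The projection of $\Lambda$ to the $(x_1,x_2)$-plane is then an infinite subset of a line. But the strictly convex function $g(x_1)+g(x_2)$ takes the value $1/3$ at most twice on a line, a contradiction.
\end{proof}

\subsection{Prescribing the curves}

For a general potential, a curve of equilibria is the solution set of an overdetermined system. For the potentials of Lemma \ref{l:images} it is given by one equation on a surface, so we may combine approximation with transversality. The same scheme is used in \cite{EP0} for level sets of solutions of elliptic equations.

\begin{theorem}\label{t:dense}
Let $L\subset S^2$ be a finite union of disjoint smooth Jordan curves, and let $k\ge1$. There exist a finite system of point charges and a diffeomorphism $\Phi$ of $S^2$, as close to the identity in the $C^k$ topology as we wish, such that
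\[ Z(V)\cap S^2=\Phi(L). \]
Moreover, each component of $\Phi(L)$ is a connected component of $Z(V)$.
\end{theorem}

\begin{proof}
Every component of $L$ separates $S^2$, and hence has a smooth defining function. Their product $\sigma\colon S^2\to\bR$ has $0$ as a regular value, and $\sigma^{-1}(0)=L$. For $\beta>1$ let
\[ \sigma_\beta(x):=\frac{\beta}{4\pi}\int_{S^2}\frac{\beta^2-1}{|x-\beta y|^3}\,\sigma(y)\,dy,\qquad x\in S^2 . \]
This is the Poisson integral of $\sigma$ at the point $x/\beta$, so $\sigma_\beta\to\sigma$ uniformly as $\beta\to1$. The operator $\sigma\mapsto\sigma_\beta$ commutes with the infinitesimal rotations, which span every tangent plane. Hence the convergence also holds in $C^{k+1}(S^2)$.

For fixed $\beta$ the integrand is smooth, so its Riemann sums converge to $\sigma_\beta$ in $C^{k+1}(S^2)$. A Riemann sum $\tilde\sigma$ has the form \eqref{eq:radial}, with $Q=0$ and $b_j=\beta y_j$. If $\tilde\sigma$ is close enough to $\sigma$, the implicit function theorem shows that $0$ is a regular value of $\tilde\sigma$ and that $\tilde\sigma^{-1}(0)$ is a $C^k$-small normal graph over $L$. This graph equals $\Phi(L)$ for some $\Phi$ close to the identity, and Lemma \ref{l:images} gives the first claim.

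Near $S^2$ we may write $V=(|x|^2-1)W$, where $W$ is analytic and $2W=\tilde\sigma$ on $S^2$. Then
\[ \grad V=2Wx+(|x|^2-1)\grad W. \]
The vectors $x$ and $\grad W$ are independent along $\Phi(L)$, hence in a neighbourhood of it. In this neighbourhood, $\grad V=0$ if and only if $|x|=1$ and $W=0$. This proves the second claim.
\end{proof}

\subsection{Questions and Conjecture}

Our curves are not planar, but they are spherical. If we allow corners, even this fails.

\begin{example}
On the unit sphere $S^3\subset\bC^2$ consider the function
\[ U(y):=\sum_{j,k=0}^{2m-1}\frac{(-1)^{j+k}}{|y-b_{jk}|},\qquad
b_{jk}:=\tfrac1{\sqrt2}\Bigl(e^{i\pi\frac{2j+1}{2m}},\,e^{i\pi\frac{2k+1}{2m}}\Bigr). \]
It is odd under the reflections $y_1\mapsto e^{2\pi ij/m}\bar y_1$ and $y_2\mapsto e^{2\pi ik/m}\bar y_2$. Thus $U$ and $dU$ vanish where a mirror of the first kind meets a mirror of the second kind, and in particular on all the arcs
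\[ (e^{i\pi j/m}\cos t,\ e^{i\pi k/m}\sin t),\qquad 0\le t\le\pi/2. \]
A stereographic projection from a generic point turns $U$ into a Coulomb potential $V$ multiplied by a positive smooth function, so the images of these arcs lie in $Z(V)$. Two arcs with the same $j$ form a path in the page $\arg y_1=\pi j/m$ of the open book with binding $\{y_1=0\}$. Every link has an arc presentation \cite{Cr}, so for $m$ large enough it is isotopic to a union of such paths.
\end{example}

For analytic curves, the following questions remain open.
\begin{itemize}
\item[(i)] Can a closed analytic curve of equilibria be knotted?
\item[(ii)] How many closed curves of equilibria can $n$ charges have?
\end{itemize}
A negative answer to (i) would follow from this corrected form of the planarity conjecture, which we prove below for $n\le6$.

\begin{conjecture}\label{c:sph}
Every equilibrium arc lies on a sphere or on a plane.
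\end{conjecture}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classifying equilibrium curves by their complex branches}\label{s:branches}

\subsection{The balance equation}

We use the light cone model of M\"obius geometry. We endow $\bR^5=\bR\times\bR^3\times\bR$ with the bilinear form of signature $(1,4)$
\[ \la(u,x,v),(u',x',v')\ra:=uv'+u'v-2x\cdot x', \]
and we extend it bilinearly to $\bC^5$. Let $P(x):=(1,x,x\cdot x)$ and $P(\infty):=(0,0,1)$. These vectors represent the real isotropic lines, and
\[ \la P(a),P(x)\ra=|x-a|^2,\qquad \la P(\infty),P(x)\ra=1 . \]
From now on, lines count as circles through $\infty$. We need three standard facts.
\begin{enumerate}
\item The vectors $P(a)$ of two distinct points are not orthogonal. Those of three distinct points are independent, since their Gram determinant is non-zero.
\item Points lie on a common circle if and only if their vectors span a space of dimension $\le3$. They lie on a common sphere or plane if and only if this dimension is $\le4$.
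\item If $X\in\bC^5$ is isotropic and is not a multiple of a real vector, then $\la X,\bar X\ra\ne0$. Otherwise its real and imaginary parts would span a totally isotropic real plane.
\end{enumerate}

Let us fix an equilibrium arc $x$. We view $r_i:=|x-a_i|$ and $s_i:=r_i^2$ as analytic functions on its interval of definition, and we set $P_i:=P(a_i)$. The potential has a constant value $c$ along the arc. If $c\ne0$, we add one more site $a_0:=\infty$, with $q_0:=-c$ and $r_0=s_0:=1$. There are thus at most $n+1$ sites, and summing over all of them we get:
\begin{equation}\label{eq:zero}
\sum_i q_i/r_i=0 .
\end{equation}

Since $\dim Z(V)\le1$, the field $K:=\bC(x_1,x_2,x_3)$ generated by the coordinates of the arc has transcendence degree one. Let $C$ be the compact Riemann surface with function field $K$. The vector $P(x)$ defines a holomorphic mapping $C\to\bP^4_\bC$, birational onto its image. We call this image the \emph{complexification} of the arc, and we denote its degree by $d$.

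Near $p\in C$ we choose a meromorphic function $\lambda$ such that $X:=\lambda P(x)$ is holomorphic and $X(p)\ne0$. We set:
\[ \ell_i:=\la P_i,X\ra=\lambda s_i . \]
The order of $\ell_i$ at $p$ does not depend on the choice of $\lambda$. For each $i$, the sum of these orders over all $p\in C$ equals $d$.

The next statement is a reformulation of the finiteness theorem of Enciso and Peralta-Salas. We include a condensed version of their proof.

\begin{proposition}\label{p:balance} \cite[Theorem 1.1]{EP}
Along the arc, $\sum_i q_ir_i^{-3}P_i=0$.
\end{proposition}

\begin{proof}
The vector $\sum_i q_ir_i^{-3}P_i$ is orthogonal to $P(x)$ by \eqref{eq:zero}. It is orthogonal to the three vectors $\partial P/\partial x_k$ because $\grad V=0$. These four vectors span $P(x)^\perp$, hence
\begin{equation}\label{eq:S}
\sum_i q_ir_i^{-3}P_i=S\,P(x),\qquad\mbox{where } S:=\sum_{i\ge1}q_ir_i^{-3}.
\end{equation}
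In this proof we replace $C$ by a finite cover on which all the $r_i$ are meromorphic.

Let $p$ be a point and $J:=\{i\mid \ell_i(p)=0\}$. We claim that some $N\in\bC^5$ is orthogonal to $P_i$ for all $i\in J$, but not to $X(p)$. If $X(p)$ is not a multiple of a real vector, we take $N:=\overline{X(p)}$ and use (c). Otherwise $J$ has at most one element, by (a). If it had one, the corresponding term of \eqref{eq:zero} would dominate all the others near $p$. So $J$ is empty and the claim is clear.

Pairing \eqref{eq:S} with $N$ gives $|S|=O(|\lambda|^{5/2})$ near $p$, that is, $|Sr_1^5|=O(|\ell_1|^{5/2})$. Thus the meromorphic function $Sr_1^5$ has no poles, and it vanishes wherever $\ell_1$ does. Such points exist because $d>0$, so $S=0$.
\end{proof}

\subsection{Complex branches and circles of sites}

We fix a minimal non-empty set $I$ of sites such that
\begin{equation}\label{eq:I}
\sum_{i\in I} q_ir_i^{-3}P_i=0 .
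\end{equation}
Recall from Kummer theory that, over a field $F$ of characteristic zero, square roots of elements from distinct classes of $F^*/F^{*2}$ are linearly independent. Hence the sum \eqref{eq:I} splits according to the classes of the $s_i$ in $K^*/K^{*2}$, and minimality implies:
\begin{equation}\label{eq:ratio}
r_i/r_j\in K\quad\mbox{for all } i,j\in I .
\end{equation}

\begin{lemma}\label{l:circle}
Suppose that $\ell_i(p)=0$ for some $i\in I$. Then $X(p)$ is not a multiple of a real vector, and the real vectors orthogonal to $X(p)$ define a circle $\Gamma_p$. This circle contains at least four sites of $I$. The functions $\ell_i$ of these sites all have the same order $k(p)>0$ at $p$, and those of the other sites of $I$ do not vanish at $p$.
\end{lemma}

\begin{proof}
Let $k(p)$ be the largest order at $p$ of the $\ell_i$, $i\in I$, and let $M\subset I$ be the set of sites where it is attained. Let $j\in M$. By \eqref{eq:ratio}, the functions $r_j/r_i$, $i\in I$, are holomorphic at $p$, and they are non-zero at $p$ exactly for $i\in M$. We multiply \eqref{eq:I} by $r_j^3$ and evaluate at $p$. This gives a non-trivial linear relation between the vectors $P_i$, $i\in M$, so $\#M\ge4$ by (a).

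Since $X(p)$ is orthogonal to these vectors, (a) also shows that it is not a multiple of a real vector. The real vectors orthogonal to $X(p)$ therefore form a space $\Pi$ of dimension $3$, which is spanned by the $P_i$, $i\in M$. For $i\in I$, we have $\ell_i(p)=0$ if and only if $P_i\in\Pi$. In that case $\ell_i$ is a linear combination of functions of order $k(p)$, so $i\in M$.
\end{proof}

\begin{definition}
We call the circles $\Gamma_p$ \emph{active}. The \emph{weight} $w_\Gamma$ of an active circle $\Gamma$ is the sum of the $k(p)$ over all $p$ such that $\Gamma_p=\Gamma$. Two distinct sites $i,j\in I$ are \emph{twins} if $s_i/s_j$ is constant.
\end{definition}

By Lemma \ref{l:circle}, two sites are twins if and only if they lie on the same active circles, and
\begin{equation}\label{eq:weights}
\sum_{\Gamma\ni a_i}w_\Gamma=d\quad\mbox{for every } i\in I .
\end{equation}
If $s_i=\kappa s_j$ for two twins, then $\kappa>0$ and $P(x)$ is orthogonal to the non-zero real vector $P_i-\kappa P_j$. Thus the existence of twins forces the arc to lie on a sphere or on a plane.

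\begin{proposition}\label{p:three}
Suppose that the arc is not circular. Then every site of $I$ lies on at least two active circles, and there are at least three active circles. The vectors $P_i$, $i\in I$, span a space of dimension at least $4$.
\end{proposition}

\begin{proof}
Suppose that some site lies on only one active circle $\Gamma$. Then $w_\Gamma=d$ by \eqref{eq:weights}, so no site of $I$ on $\Gamma$ lies on another active circle. We thus find three distinct sites with $s_i=\kappa s_j=\kappa's_k$. The vectors $P_i-\kappa P_j$ and $P_i-\kappa'P_k$ are independent and orthogonal to $P(x)$. By (b) the arc is circular, a contradiction.

Two distinct circles have at most two common points, whereas $\#I\ge4$. Hence there cannot be only two active circles. For the same reason, the sites of $I$ do not lie on one circle.
\end{proof}

It follows that the approximation in Theorem \ref{t:dense} cannot be made exact in general.

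\begin{theorem}\label{t:cusps}
For any number of charges, the complexification of a non-circular equilibrium arc has degree at least $8$, and it has singular branches at six or more non-real points. In particular, lines and circles are the only irreducible algebraic curves of degree $\le3$ in $\bR^3$ which contain equilibrium arcs.
\end{theorem}

\begin{proof}
Let $\Gamma_p$ be active. Some site of $I$ is not on $\Gamma_p$, so $k(p)$ is even by \eqref{eq:ratio}. Hence the derivative $X'(p)$ with respect to a local coordinate is orthogonal to the space $\Pi$ from the proof of Lemma \ref{l:circle}. This means that
\[ X'(p)=\alpha X(p)+\beta\overline{X(p)}. \]
Since $\la X,X'\ra=0$, fact (c) gives $\beta=0$. Thus $C\to\bP^4_\bC$ is not an immersion at $p$, and the branch is singular.

The complexification is invariant under conjugation. Each active circle therefore accounts for two conjugate non-real points, which determine it, and its weight is at least $4$. Proposition \ref{p:three} and \eqref{eq:weights} now give the first claim. For the second one, note that $d\le2e$ if the arc lies on a curve of degree $e$ in $\bR^3$.
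\end{proof}

\subsection{The least number of charges}

\begin{lemma}\label{l:seven}
If the arc is not circular and $\#I=7$, then $I$ contains twins.
\end{lemma}

\begin{proof}
Suppose that there are no twins. We identify an active circle with the set of sites of $I$ on it. These sets have at least four elements, and two of them share at most two. Hence none has six or more. If one has five elements, then all the others contain the two remaining sites, which are therefore twins.

So the active circles are the complements of certain triples $T\subset I$, and two distinct triples share at most one site. We give each triple the weight of its complement. By \eqref{eq:weights}, the total weight of the triples containing a site does not depend on the site. We rescale so that this total is $1$. The resulting weights $w_T$ add up to $7/3$.

\smallskip
\noindent\emph{Case 1: any two triples meet.} Summing over the three sites of $T$ gives
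\[ 3=3w_T+(7/3-w_T), \]
so $w_T=1/3$. There are thus seven triples, and they are the lines of a Fano plane on $I$.

Let $R\subset\bR^I$ be the space of linear relations between the $P_i$. By Proposition \ref{p:three}, $\dim R\le3$. For each $T$, facts (a) and (b) provide a relation whose $i$-th coordinate vanishes if and only if $i\in T$. The seven coordinate functions on $R$ therefore define seven distinct points of the real projective space $\bP(R^*)$, and each triple is cut out by a hyperplane. This forces $\dim R=3$ and realises the Fano plane in $\bP^2_\bR$, which is impossible.

\smallskip
\noindent\emph{Case 2: two triples $T=\{1,2,3\}$ and $T'=\{1',2',3'\}$ are disjoint.} Here we have renamed the sites, and we call the seventh one $z$. Every other triple consists of $z$, a site of $T$ and a site of $T'$, and two such triples share only $z$. At least one of them exists, so $w_T<1$, and then each site of $T$ belongs to one of them. We may thus assume that they are $\{z,k,k'\}$, $k=1,2,3$. The active circles are:
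\[ T\cup\{z\},\qquad T'\cup\{z\},\qquad \{j,k,j',k'\}\ \mbox{ for } 1\le j<k\le3 . \]
By Lemma \ref{l:circle}, the divisor of $s_{k'}/s_k$ does not depend on $k$. Hence $s_{k'}=\kappa_kfs_k$ for some non-constant $f\in K$ and constants $\kappa_k\ne0$. The linear relation between $P_j,P_k,P_{j'},P_{k'}$ then yields
\[ (\alpha+\beta f)s_j=(\gamma+\delta f)s_k \]
with non-zero constants $\alpha,\beta,\gamma,\delta$. Since $j$ and $k$ are not twins, $s_j/s_k$ is a rational function of $f$ of degree one. In particular it is not a square in $\bC(f)$.

Kummer theory over $\bC(f)$ now shows that $1$, $(r_1/r_2)^3$, $(r_1/r_3)^3$ are linearly independent. On the other hand, the site $1$ is not on the circle $T'\cup\{z\}$. So some vector is orthogonal to $P_{1'},P_{2'},P_{3'},P_z$ but not to $P_1$. Pairing \eqref{eq:I} with this vector gives a non-trivial linear relation between $r_1^{-3},r_2^{-3},r_3^{-3}$, a contradiction.
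\end{proof}

\begin{theorem}\label{t:main}
The least number of point charges in $\bR^3$ which have a non-planar equilibrium arc is five. More precisely:
\begin{enumerate}
\item If $n\le4$, then every equilibrium arc is circular.
\item If $n=5$, then a non-circular equilibrium arc lies on a sphere centred at one of the sites, and the other four charges form two image pairs with respect to this sphere. Such arcs exist, and none of them is planar.
\item If $n=6$, then every equilibrium arc lies on a sphere or on a plane.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider a non-circular equilibrium arc. Two distinct active circles contain at least four sites of $I$ each and share at most two. Hence $6\le\#I\le n+1$, which proves the statement for $n\le 4$.

Suppose that $\#I=6$. Then every active circle contains exactly four sites of $I$, and the complementary pairs are mutually disjoint. By Proposition \ref{p:three} there are exactly three active circles. So $I$ consists of three pairs of twins $\{j,j'\}$, say $s_{j'}=\kappa_js_j$ for $j=1,2,3$. Together with Lemma \ref{l:seven}, this shows that there are twins whenever $\#I\le7$, and the statement for $n=6$ follows.

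Let now $n=5$. Then $I$ consists of the five given sites and of $\infty$. Since the arc is not circular, the real vectors orthogonal to $P(x)$ all along the arc form a space of dimension at most one. The three vectors $P_{j'}-\kappa_jP_j$ are therefore non-zero multiples of one vector $\nu$. Consequently, the three equations $s_{j'}=\kappa_js_j$ define the same surface $\Sigma\subset\bR^3$, and $\Sigma$ contains the arc. The equation of the pair containing $\infty$ shows that $\Sigma$ is a sphere centred at the twin of $\infty$.

Modulo $\nu$, equation \eqref{eq:I} becomes:
\[ \sum_{j=1}^3\bigl(q_j+\kappa_j^{-1/2}q_{j'}\bigr)r_j^{-3}P_j\equiv0 . \]
The vectors $\nu,P_1,P_2,P_3$ span the same space as all the $P_i$, $i\in I$, so they are independent by Proposition \ref{p:three}. Hence $q_j+\kappa_j^{-1/2}q_{j'}=0$ for each $j$. For the two pairs of finite sites, this says that
\[ \frac{q_j}{|y-a_j|}+\frac{q_{j'}}{|y-a_{j'}|}=0\quad\mbox{for all } y\in\Sigma, \]
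so they are image pairs. A planar arc on a sphere is circular, hence our arc is not planar. Theorem \ref{t:five} provides an example, and the proof is complete.
\end{proof}

\end{document}
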